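# The least certainty equivalent loss of long-run portfolios and risk premia

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how well a single policy can serve an investor with power utility at all long horizons, in the incomplete diffusion market of Guasoni and Robertson (2012). Their stationary portfolio and risk premia are long-run optimal under a growth condition, which fails in common models at high risk aversion. Under a Lyapunov condition that holds in those models however high risk aversion is, an integral test characterizes the attainable bounds on the certainty equivalent loss, up to terms of order $1/T$. The best bound is $(\kappa+o(1))\log T/T$, where $\kappa\in[0,1]$ is determined by a tail index, and a switching policy attains it. The constant is explicit in linear diffusions of any dimension and in a square-root model.

## Introduction

Policies derived from the ergodic Hamilton–Jacobi–Bellman equation are often explicit, and they do not require a horizon. Guasoni and Robertson (2012), henceforth GR, prove that their certainty equivalent loss vanishes at long horizons under two conditions: tightness of the state variables, and an upper bound on a certain function (GR, Theorem 9). Without the second condition, expected utility may equal $-\infty$ at a finite horizon, even in a linear model (GR, Proposition 25). This paper finds the least loss that a policy independent of the horizon can achieve, whether or not that condition holds.

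The *risk-sensitive control* literature studies the exponential growth rate of expected utility. Kuroda and Nagai (2002) verify the stationary portfolio under a parameter restriction, and Nagai (2003) under an integrability condition involving the invariant law. Fleming and Sheu (2002) and Puhalskii (2016) also construct nearly optimal portfolios. The *turnpike* literature shows that finite-horizon solutions converge to stationary ones while the horizon is distant (Ichihara and Sheu, 2013; Guasoni, Kardaras, Robertson and Xing, 2014; Robertson and Xing, 2015). The loss studied here is invisible in growth rates, and it arises near the horizon.

Theorem 4 weakens the growth condition of GR and characterizes when their loss bound has order $1/T$. The main result, Theorem 7, admits policies that depend on the past but not on the horizon, and gives a necessary and sufficient condition for a loss bound to be attainable. It yields the optimal rate $\kappa\log T/T$. The larger class of policies is needed: if $\kappa>0$, no time-homogeneous policy is long-run optimal.

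Two observations drive the proof. Under the myopic probability, wealth measured in units of the stationary portfolio is a positive supermartingale, so it can grow by a fixed factor only rarely. This gives the lower bound. Conversely, it suffices to protect half of the wealth during a few exceptional excursions of the state.

Several devices are borrowed. The excursions are the cycles of Khasminskii (2012), splitting wealth follows Cover (1991), and the power transformation is in the spirit of Zariphopoulou (2001). The switching time is a break-even rule as in Karlin, Manasse, Rudolph and Sleator (1988). The integral test resembles that of Feller (1946) for sums with infinite mean.

Section 1 sets up the model and Section 2 states the main results. Section 3 discusses their implications, Section 4 treats the two models of GR, and Section 5 concludes. The appendices contain the proofs.

## 1. Model

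### 1.1. Market

The safe rate is $r(Y_t)$. The $n$ cumulative excess returns $R$ and the state $Y$, with values in an open connected set $E\subseteq\mathbb R^k$, follow
$$dR_t=\mu\,dt+\sigma\,dZ_t,\qquad dY_t=b\,dt+a\,dW_t,\qquad d\langle Z,W\rangle_t=\rho\,dt .$$
All coefficients are functions of $Y_t$. Set $\Sigma=\sigma\sigma'$, $A=aa'$, $\Upsilon=\sigma\rho a'$ and $\Gamma=\Upsilon'\Sigma^{-1}\Upsilon$, so that $0\le\Gamma\le A$.

**Assumption 1** (GR, Assumptions 1 and 2). The function $r$, the first derivatives of $b,\mu$, and the second derivatives of $A,\Sigma,\Upsilon$ are locally Hölder continuous. The matrices $A,\Sigma$ are positive definite. The martingale problem for $(R,Y)$ has a unique nonexplosive solution $(P^y)_{y\in E}$.

### 1.2. Trading strategies and risk premia

A *pair* $(\pi,\eta)$ consists of progressively measurable processes on $[0,\infty)$ with locally square integrable paths, valued in $\mathbb R^n$ and $\mathbb R^k$. Its wealth and discount factor are
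$$X^\pi=e^{\int r\,dt}\,\mathcal E\Big(\int\pi'dR\Big),\qquad 
M^\eta=e^{-\int r\,dt}\,\mathcal E\Big(-\int(\mu+\Upsilon\eta)'\Sigma^{-1}\sigma\,dZ+\int\eta'a\,dW\Big).$$
A pair may depend on the initial state $y$, which is fixed unless stated otherwise, but it does not depend on a horizon. It is *time-homogeneous* if both components are continuous functions of $Y_t$ alone.

### 1.3. Long-run optimality

Utility is $x^p/p$ with $0\ne p<1$, and $q=p/(p-1)$. The certainty equivalent loss $l_T(\pi)$ is the rate for which $e^{l_TT}X^\pi_T$ has the maximal expected utility at horizon $T$. Define the *duality gap*
$$G_T(\pi,\eta)=\frac1p\Big((1-p)\log E^y[(M^\eta_T)^q]-\log E^y[(X^\pi_T)^p]\Big),$$
with $G_T=\infty$ if either expectation is infinite. Hölder's inequality gives $0\le Tl_T(\pi)\le G_T(\pi,\eta)$ (GR, Lemma 5).

**Definition 2.** A pair is *long-run optimal* if $G_T/T\to0$. For time-homogeneous pairs this is required for all $y\in E$, as in GR.

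## 2. Long-run analysis

### 2.1. The stationary pair

Let $V=pr-\frac q2\mu'\Sigma^{-1}\mu$ and
$$\mathcal Mw=V+\tfrac12\nabla w'(A-q\Gamma)\nabla w+\nabla w'(b-q\Upsilon'\Sigma^{-1}\mu)+\tfrac12\operatorname{tr}(AD^2w).$$

**Assumption 3.** There are $v\in C^2(E)$ and $\lambda\in\mathbb R$ with $\mathcal Mv=\lambda$. The martingale problem for
$$dR_t=\frac{\mu+\Upsilon\nabla v}{1-p}\,dt+\sigma\,d\hat Z_t,\qquad dY_t=\big(b-q\Upsilon'\Sigma^{-1}\mu+(A-q\Gamma)\nabla v\big)dt+a\,d\hat W_t,$$
with the same correlation $\rho$, has a unique nonexplosive solution $(\hat P^y)_{y\in E}$. The family $(Y_t)_{t\ge0}$ is $\hat P^y$-tight in $E$ for each $y$.

Assumptions 1 and 3 hold throughout. They are the hypotheses of GR, Theorem 9, without its growth condition. Under the *myopic probability* $\hat P$, denote the generator of $Y$ by $\hat L$ and its invariant probability by $m$. The stationary pair is
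$$\hat\pi=\frac1{1-p}\Sigma^{-1}(\mu+\Upsilon\nabla v),\qquad\hat\eta=\nabla v .$$
The following notation covers both signs of $p$:
$$(\theta,\gamma,H)=\begin{cases}(-p,\ 1,\ \Gamma),&p<0,\\ \big(-q,\ \frac1{1-p},\ A-\Gamma\big),&0<p<1,\end{cases}\qquad f=e^{-\gamma v}.$$
In both cases $\theta>0$. The growth condition of GR states that $F=\hat Lf/\gamma$ is bounded above.

**Theorem 4.**

(i) *If $F^+\in L^1(m)$ or $f\in L^1(m)$, then $(\hat\pi,\hat\eta)$ is long-run optimal.*

(ii) *$G_T(\hat\pi,\hat\eta)=O(1)$ if and only if $f\in L^1(m)$. In this case*
$$\lim_{T\to\infty}G_T(\hat\pi,\hat\eta)=\frac1\theta\log\int f\,dm-\frac{1+\theta}\theta\log\int f^{1/(1+\theta)}dm .$$

The sufficiency of $f\in L^1(m)$ is close to Nagai (2003) and, for one state variable, to GR, Proposition 19. The difficult case is $f\notin L^1(m)$.

### 2.2. Main results

**Assumption 5.** There are $\varepsilon>0$ and a function $w\in C^2(E)$, bounded below, such that $\mathcal Mw\le\lambda-\varepsilon$ outside a compact subset of $E$.

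This is a Lyapunov condition of the type used by Kaise and Sheu (2006). It holds with $w=0$ whenever $V\to-\infty$ outside compact sets, as in both models of Section 4 for every $p<0$.

For positive $\Phi\in C^2(E)$, set
$$\mathcal H\Phi=\hat L\Phi-\frac{\theta}{2(1+\theta)}\frac{\nabla\Phi'H\nabla\Phi}{\Phi}.$$
Since $\gamma\big(A-\frac\theta{1+\theta}H\big)=A-q\Gamma$, every $w\in C^2(E)$ satisfies
$$\mathcal H e^{\gamma(w-v)}=\gamma(\mathcal Mw-\lambda)\,e^{\gamma(w-v)}.\tag{1}$$

**Definition 6.** A *Lyapunov function* is a positive $\Phi\in C^2(E)$ with $\mathcal H\Phi+f\le0$ outside a compact set. A nondecreasing $h:[0,\infty)\to[1,\infty)$ is *attainable* if some pair satisfies
$$G_T\le\frac1\theta\log h(T)+O(1)\qquad\text{as }T\to\infty .$$

By (1), under Assumption 5 a large multiple of $e^{\gamma(w-v)}$ is a Lyapunov function. For continuous $\Phi\ge0$, define
$$\Xi_T=\int_0^Tf(Y_t)\,dt+\max_{t\le T}\Phi(Y_t),\qquad 
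\mathcal T_\Phi(x)=\sup\Big\{T>0:\ \hat P^y(\Xi_T\le xT)\ge\tfrac12\Big\},$$
with $\sup\emptyset=0$. Thus $\mathcal T_\Phi(x)$ is the last time at which the median of $\Xi_T/T$ is at most $x$. It increases to $\infty$ with $x$ and may be infinite.

**Theorem 7.** *Let Assumption 5 hold, and consider the condition*
$$\int^\infty\frac{dT}{\mathcal T_\Phi(C\,h(T))}<\infty\quad\text{for some }C>0.\tag{2}$$

(i) *If (2) holds for a Lyapunov function $\Phi$, then $h$ is attainable. With $\psi=\nabla\Phi/((1+\theta)\Phi)$, the attaining pair is*
$$(\hat\pi+x_t\Sigma^{-1}\Upsilon\psi,\ \hat\eta)\ \text{ if }p<0,\qquad(\hat\pi,\ \hat\eta+x_t\psi)\ \text{ if }0<p<1,\tag{3}$$
*for a process $x_t\in[0,1]$ described in Section 3.1.*

(ii) *There is a Lyapunov function $\Phi_*$, independent of $h$ and $y$, such that $h$ is attainable if and only if (2) holds for $\Phi_*$.*

The leading term of the best bound depends only on a moment index of the stationary process. Let
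$$\alpha(\Phi)=\sup\{s\in(0,1):\hat E^m[\Xi_1^s]<\infty\},\qquad\alpha=\sup_\Phi\alpha(\Phi),$$
where $\Phi$ ranges over Lyapunov functions.

**Corollary 8.** *Let Assumption 5 hold. Some pair satisfies $G_T\le\log T+2\log\log T+O(1)$, and hence is long-run optimal. Moreover, $\alpha=\alpha(\Phi_*)$ and*
$$\min_{(\pi,\eta)}\ \limsup_{T\to\infty}\frac{G_T(\pi,\eta)}{\log T}=\kappa:=\frac1\theta\Big(\frac1\alpha-1\Big)\in[0,1].$$

Often the invariant law alone determines $\alpha$.

**Proposition 9.** *Let Assumption 5 hold with $w=0$, and let $V$ and $\nabla v'A\nabla v$ have moments of all orders under $m$. Then $\alpha=\sup\{s\in(0,1):\int f^s\,dm<\infty\}$.*

## 3. Implications and ramifications

### 3.1. The switching policy

Call the pair (3) with $x\equiv1$ the *$\Phi$-hedge*. If $\Phi$ is a multiple of $f$, it uses the myopic portfolio $\Sigma^{-1}\mu/(1-p)$ when $p<0$, and the risk premia $\eta=0$ when $p>0$.

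For $p<0$, the investor holds $\hat\pi$ and monitors each excursion of $Y$ from a fixed compact set. An alarm sounds when $\Phi(Y)$, or the integral of $f(Y)$ over the excursion, reaches a threshold. The investor then moves half of the wealth to the $\Phi$-hedge until the excursion ends. For $p>0$, the same rule applies to the discount factor. The thresholds are computed from $h$ and $\mathcal T_\Phi$, and (2) makes the $\hat P$-expected number of alarms finite.

### 3.2. Duality gap and actual loss

**Proposition 10.** *Let Assumption 5 hold. If $p<0$, then $Tl_T(\pi)=G_T(\pi,\hat\eta)+O(1)$, uniformly in $\pi$. If $0<p<1$, then $l_T(\hat\pi)=O(1/T)$.*

For risk aversion above one, Theorem 7 and Corollary 8 therefore describe the actual loss $Tl_T$. For risk aversion below one, the stationary portfolio needs no growth condition, and only the risk premia may need correction.

### 3.3. Time-homogeneous pairs

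**Proposition 11.** *Let Assumption 5 hold. If some time-homogeneous pair is long-run optimal, then so is $(\hat\pi,\hat\eta)$, and $\kappa=0$.*

### 3.4. The role of Assumption 5

Tightness alone does not tie $v$ to the investor's problem. Take $n=k=1$, $p<0$, $r=\mu=\rho=0$, $\sigma=1$ and $dY_t=Y_t\,dt+dW_t$. Then $v=-y^2$ and $\lambda=-1$ satisfy Assumption 3, and $m$ has density proportional to $e^{-y^2}$. Since $f\notin L^1(m)$, the ergodic theorem shows that (2) fails for $h\equiv1$ and every $\Phi$. Yet the pair $(0,0)$ has zero gap. Hence Assumption 5 cannot be deleted from Theorem 7.

## 4. Applications

In this section $p<0$, so that $\theta=|p|$ and $f=e^{-v}$.

### 4.1. Linear diffusion

Consider
$$dR_t=(\mu_0+\mu_1Y_t)\,dt+\sigma\,dZ_t,\qquad dY_t=-bY_t\,dt+a\,dW_t,\qquad r=r_0+r_1'Y_t,$$
with constant parameters, and with $\Sigma$, $\mu_1'\mu_1$, $b+b'$ and $a$ positive definite. By GR, Theorem 22, Assumption 3 holds with $v=v_0'y-\frac12y'v_1y$, where $v_1$ solves a Riccati equation. Under $\hat P$, $Y$ is an Ornstein–Uhlenbeck process with mean-reversion matrix
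$$\mathbf D=b+q\Upsilon'\Sigma^{-1}\mu_1+(A-q\Gamma)v_1,$$
whose eigenvalues have positive real parts. Let $\mathbf C$ solve $\mathbf{DC}+\mathbf{CD}'=A$, and let $\omega$ be the largest eigenvalue of $\mathbf C^{1/2}v_1\mathbf C^{1/2}$.

**Proposition 12.** *A time-homogeneous long-run optimal pair exists if and only if $\omega<1$, and then $G_T(\hat\pi,\hat\eta)=O(1)$. For all parameter values,*
$$\kappa=\frac{(\omega-1)^+}{|p|}.$$

For $k=1$, $a=1$ and $\mu_1=b\sigma\nu_1$, the formulas of GR give
$$\omega=\frac{\sqrt\Theta-1-q\rho'\nu_1}{2(1-q\rho'\rho)\sqrt\Theta},\qquad\Theta=(1+q\rho'\nu_1)^2+q(1-q\rho'\rho)\nu_1'\nu_1,$$
and $\omega<1$ is the sufficient condition of their Proposition 23. If $n=1$, $\rho=-1$ and $\nu_1\to\infty$, then $\omega\to(1-p)(1+\sqrt q)/2$. Letting next $p\to-\infty$ gives $\kappa\to1$. Thus the bound $\kappa\le1$ is best possible.

The calibration in GR has $\rho=-0.935$ and $\nu_1=-0.8944\rho$. At risk aversion $20$, it gives $\omega\approx1.16$. The stationary portfolio then has utility $-\infty$ at long horizons, while the least loss is asymptotically about $0.008\log T/T$.

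The integral test also resolves lower-order terms.

**Proposition 13.** *Let $k=1$, $\mu_0=0$ and $r_1=0$.*

(i) *If $\omega=1$, then $h$ is attainable if and only if $\liminf h(T)/\sqrt{\log T}>0$.*

(ii) *If $\omega>1$, a portfolio with $|p|\,Tl_T\le(\omega-1)\log T+d\log\log T+O(1)$ exists if and only if $d>\frac32\omega-2$.*

### 4.2. Stochastic drifts, volatilities and interest rates

On $E=(0,\infty)$, consider
$$dR_t=\sigma(\nu_0+\nu_1Y_t)\,dt+\sqrt{Y_t}\,\sigma\,dZ_t,\qquad dY_t=b(\bar y-Y_t)\,dt+a\sqrt{Y_t}\,dW_t,$$
with $r=r_0+r_1Y_t$, where $a,b,r_1>0$, $b\bar y>a^2/2$ and $\nu_0\neq0$. GR, Section 4.2, give explicit constants $v_0>0>v_1$ and $\Lambda,\Theta>0$ such that Assumption 3 holds with $v=v_0\log y+v_1y$. Under $\hat P$, the drift of $Y$ is $a^2/2+\sqrt\Lambda-\sqrt\Theta\,y$. Set $d_0=2\sqrt\Lambda/a^2$ and $d_1=2\sqrt\Theta/a^2$.

**Proposition 14.** *$G_T(\hat\pi,\hat\eta)=O(1)$ if and only if $v_0<d_0+1$ and $|v_1|<d_1$. For all parameter values,*
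$$\kappa=\frac1{|p|}\Big(\max\Big\{1,\ \frac{v_0-1}{d_0},\ \frac{|v_1|}{d_1}\Big\}-1\Big).$$

The conditions of GR, Proposition 27, read $v_0<d_0$ and $|v_1|<d_1$. The first can therefore be relaxed by one unit even for the stationary pair.

## 5. Conclusion

Under Assumption 5, the failure of long-run optimality is due to time homogeneity alone. A switching policy always achieves a loss of at most $(1+o(1))\log T/T$, and an integral test describes all attainable bounds. The function $\Phi_*$ in the test need not have a closed form, but the applications do not require one.

## Appendix A: Proofs of Section 2

Write $\hat P,\hat E$ for $\hat P^y,\hat E^y$. The positive constants $c,C$ may change between lines, and do not depend on the horizon $T$ or the threshold $K$.

Two classical results are used. First, under Assumption 3, $Y$ is positive recurrent under $\hat P$, and $m$ has a positive density. The law of $Y_T$ tends to $m$ in total variation, and time averages of a nonnegative function tend a.s. to its $m$-integral, finite or not (Pinsky, 1995, Chapter 4; Khasminskii, 2012, Chapter 4).

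Second, let $B\ni y$ be the closure of a smooth bounded domain. Let $D$ be a smooth bounded domain with $B\subset D$ and $\bar D\subset E$, and let $\bar\tau$ be the exit time from $D$. For Borel $\chi\ge0$ on $\mathbb R\times\partial D$, the function $\varphi(t,z)=\hat E^z[\chi(t-\bar\tau,Y_{\bar\tau})]$ satisfies
$$\varphi(t_1,z_1)\le C\varphi(t_2,z_2),\qquad z_1,z_2\in B,\quad1\le t_2-t_1\le3,\tag{4}$$
with $C$ independent of $\chi$. For smooth compactly supported $\chi$, this is the Harnack inequality for $\partial_t\varphi=\hat L\varphi$ (Krylov and Safonov, 1981). As an inequality between measures, it extends to Borel $\chi$.

If $g\ge0$ vanishes on $D$, then (4) gives $\hat E[g(Y_t)]\le C\hat E^z[g(Y_{t+1})]$ for $z\in B$. Integrating over $B$ against $m$ yields
$$\sup_{t\ge0}\hat E[g(Y_t)]\le C\int g\,dm.\tag{5}$$

Given a pair, let $N=X^\pi/X^{\hat\pi}$ and $\tilde N=M^\eta/M^{\hat\eta}$ if $p<0$, and exchange the two definitions if $p>0$. The proof of GR, Theorem 7, shows that on $\mathcal F_T$
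$$(X^{\hat\pi}_T)^p=e^{\lambda T+v(y)-v(Y_T)}\frac{d\hat P}{dP},\qquad(M^{\hat\eta}_T)^q=e^{(\lambda T+v(y)-v(Y_T))/(1-p)}\frac{d\hat P}{dP}.$$
Hence, with $J_T(N)=\hat E[N_T^{-\theta}f(Y_T)]$, for either sign of $p$,
$$G_T=\frac1\theta\log J_T(N)-\frac{1+\theta}\theta\log\hat E\Big[\big(\tilde N_T^{\theta}f(Y_T)\big)^{1/(1+\theta)}\Big].\tag{6}$$
If $\tilde N\equiv1$, tightness bounds the last expectation away from zero, so that
$$G_T\le\theta^{-1}\log J_T(N)+C.\tag{7}$$

**Proof of Theorem 4.** Let $F^+\in L^1(m)$. By (5) and the boundedness of $F$ on $D$, $\hat E[F^+(Y_t)]$ is bounded. Itô's formula and Fatou's lemma give $J_T(1)\le C(1+T)$, and (7) gives long-run optimality.

Let $f\in L^1(m)$. Applying (5) to $f1_{\{f>K\}}$ shows that $(f(Y_T))_{T\ge0}$ is uniformly integrable. The limit in (ii) follows from (6), and this also completes (i).

Conversely, let the gap be bounded for large $T$, and set $j_T=\hat E[f(Y_T)^{1/(1+\theta)}]$. By (6), $J_T(1)^{1/(1+\theta)}\le Cj_T<\infty$. Hölder's inequality gives
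$$j_T\le K^{1/(1+\theta)}+Cj_T\,\hat P(f(Y_T)>K)^{\theta/(1+\theta)}.$$
By tightness, the last term is at most $j_T/2$ for large $K$. So $j_T$ and $J_T(1)$ are bounded, and convergence in law yields $f\in L^1(m)$. ∎

Assumption 5 holds from now on. Four lemmas prepare the proof of Theorem 7.

**Lemma 15.** *For every pair, $N$ is a positive continuous $\hat P$-local martingale. For positive $\Phi\in C^2$, the drift of $N^{-\theta}\Phi(Y)$ is at least $N^{-\theta}\mathcal H\Phi(Y)$, with equality for the $\Phi$-hedge.*

*Proof.* Itô's formula gives
$$\frac{dN}{N}=\begin{cases}\Delta'\sigma\,d\hat Z,&\Delta=\pi-\hat\pi,\quad p<0,\\ \Delta'(a\,d\hat W-\Upsilon'\Sigma^{-1}\sigma\,d\hat Z),&\Delta=\eta-\hat\eta,\quad p>0.\end{cases}\tag{8}$$
In the first case, the drift divided by $N^{-\theta}$ is
$$\hat L\Phi-\theta\Delta'\Upsilon\nabla\Phi+\tfrac12\theta(1+\theta)\Phi\,\Delta'\Sigma\Delta .$$
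In the second case, $H$ replaces both $\Upsilon$ and $\Sigma$. The minimum is $\mathcal H\Phi$, attained at $\Delta=\Sigma^{-1}\Upsilon\psi$ and at $\Delta=\psi$, respectively. ∎

A convex combination of processes of the form (8) has the same form, with a weighted average of the integrands.

Let $B_0\subset E$ be the closure of a smooth bounded domain containing the compact set of Assumption 5. Set $\beta=\gamma\varepsilon$, $\beta_1=\beta/(1+\theta)$, $\Phi_0=C_0e^{\gamma(w-v)}$ and $g=\Phi_0^{1/(1+\theta)}$. By (1), $\mathcal H\Phi_0\le-\beta\Phi_0$ outside $B_0$. For positive $\phi$,
$$\mathcal H(\phi^{1+\theta})=(1+\theta)\phi^\theta\,\mathcal K\phi,\qquad\mathcal K\phi:=\hat L\phi+\frac{\theta}{2\phi}\nabla\phi'(A-H)\nabla\phi .$$
Therefore, for some $C_1>0$,
$$\hat Lg\le\mathcal Kg\le C_11_{B_0}-\beta_1g.\tag{9}$$
In particular, $e^{\beta_1t}g(Y_t)$ is a supermartingale until $Y$ hits $B_0$. By recurrence, $g\ge\min_{B_0}g$, and the hitting time has an exponential moment that is locally bounded in the starting point. Since $w$ is bounded below, $C_0$ can be fixed so that $\Phi_0\ge\max\{1,f/\beta\}$. Inequality (9) also gives
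$$\hat P\Big(\max_{t\le T}g(Y_t)\ge x\Big)\le\frac{g(y)+C_1T}{x},\qquad\hat E\int_0^Tg(Y_t)\,dt\le\frac{g(y)+C_1T}{\beta_1}.\tag{10}$$

**Lemma 16.** *$\sup_T\inf_NJ_T(N)<\infty$. Consequently, every pair satisfies $G_T\ge\theta^{-1}\log J_T(N)-C$.*

*Proof.* Let $\delta_t=e^{-\beta_1(T-t)}$ and $\phi(t,\cdot)=\delta_tg+(1-\delta_t)C_1/\beta_1$. As $\phi\ge\delta_tg$, one has $\mathcal K\phi\le\delta_t\mathcal Kg$. Then (9) yields $\partial_t\phi+\mathcal K\phi\le0$, and so $(\partial_t+\mathcal H)\phi^{1+\theta}\le0$.

For the hedge associated with $\phi^{1+\theta}$, Lemma 15 makes $N_t^{-\theta}\phi(t,Y_t)^{1+\theta}$ a supermartingale on $[0,T]$. Hence $J_T(N)\le\beta(g(y)+C_1/\beta_1)^{1+\theta}$.

Pair this $N$ with an arbitrary $\tilde N$. Since the resulting gap is nonnegative, the last expectation in (6) is bounded above, uniformly in $T$ and $\tilde N$. ∎

**Lemma 17.** *There is a Lyapunov function $\Phi_*$ such that, for every pair, every bounded stopping time $\vartheta$ and every $T>0$,*
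$$\Phi_*(Y_\vartheta)\le C\Big(1+e^{-\beta T}\Phi_0(Y_\vartheta)+N_\vartheta^\theta\,\hat E\Big[\int_\vartheta^{\vartheta+T}N_t^{-\theta}f(Y_t)\,dt\,\Big|\,\mathcal F_\vartheta\Big]\Big).\tag{11}$$

*Proof.* Exhaust $E$ by smooth relatively compact domains $E_j\supset B_0$. On $O_j=E_j\setminus B_0$, consider $\mathcal H\Phi_j+f=0$ with boundary value $1$. For $z=\log\Phi_j$, the equation reads
$$\hat Lz+\tfrac1{2\gamma}\nabla z'(A-q\Gamma)\nabla z+fe^{-z}=0.$$
It is uniformly elliptic on $O_j$, has $C^1$ coefficients, and grows quadratically in the gradient. Such Dirichlet problems have a classical solution between any ordered subsolution and supersolution (Amann and Crandall, 1978, with Schauder estimates). Here these are $0$ and $\log\Phi_0$, so $1\le\Phi_j\le\Phi_0$.

For such equations, local bounds on solutions imply interior Hölder bounds on their first and second derivatives (Ladyzhenskaya and Ural'tseva, 1968, Chapter 4). A subsequence therefore converges to a classical solution on $E\setminus B_0$. Let $\Phi_*$ be a positive $C^2$ function equal to this limit outside a compact neighborhood of $B_0$. Inside the neighborhood, (11) holds for large $C$. It remains to prove (11) for $\Phi_j$ on $\{Y_\vartheta\in O_j\}$, uniformly in $j$.

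Let $\varsigma$ be the first exit from $O_j$ after $\vartheta$. Let $N^0$ be the process (8) of the $\Phi_0$-hedge, started at $1$ at time $\vartheta$, and set $\bar N=(1+N/N_\vartheta+N^0)/3$. By Lemma 15,
$$\bar N_t^{-\theta}\Phi_j(Y_t)+\int_\vartheta^t\bar N_s^{-\theta}f(Y_s)\,ds$$
is a local submartingale on $[\vartheta,\varsigma]$. Since $\bar N\ge1/3$, it is dominated by a multiple of the integrable variable $1+\varsigma$. Thus
$$\Phi_j(Y_\vartheta)\le3^\theta+\hat E\Big[\int_\vartheta^\varsigma\bar N_t^{-\theta}f(Y_t)\,dt\,\Big|\,\mathcal F_\vartheta\Big].$$
Before $\vartheta+T$, use $\bar N\ge N/(3N_\vartheta)$. After $\vartheta+T$, use $\bar N\ge N^0/3$ and $f\le\beta\Phi_0$. As $e^{\beta(t-\vartheta)}(N_t^0)^{-\theta}\Phi_0(Y_t)$ is a supermartingale up to $\varsigma$, the second part contributes at most $3^\theta e^{-\beta T}\Phi_0(Y_\vartheta)$. ∎

Now let $\Phi$ be a Lyapunov function or $\Phi\equiv0$. Choose $B\supset B_0$, and in the first case let $B$ also contain the exceptional compact set of $\Phi$. Set $\tau_0=0$. Let $\bar\tau_i$ be the first exit from $D$ after $\tau_i$, and $\tau_{i+1}$ the next return to $B$. Call $[\tau_i,\tau_{i+1}]$ the $i$th *cycle*.

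Since the coefficients are bounded on $D$, $\sup_B\hat E^z[e^{-\tau_1}]<1$. The strong Markov property then gives a constant $C_2$ with
$$\hat E^z\big[\#\{i:\tau_i\in[t,t+1]\}\big]\le C_2,\qquad z\in B,\ t\in\mathbb R.\tag{12}$$
Ellipticity on $\bar D$ and (9) give $\sup_B\hat E^z[e^{c\tau_1}]<\infty$.

For $K>K_0:=\max_{\bar D}\Phi$ and a compact time interval $I$, let
$$U_K(I)=\min\Big\{1,\ \frac1K\int_If(Y_t)\,dt+1_{\{\max_I\Phi(Y)\ge K\}}\Big\},\qquad u(K)=\sup_{z\in B}\hat E^z\big[U_K([\bar\tau_0,\tau_1])\big].$$

**Lemma 18.** *There is $T_0$ such that, for $T\ge T_0$, $K>K_0$ and $z\in B$,*
$$1-e^{-cTu(K)}-e^{-cT}\le\hat E^z[U_K([0,T])]\le CT\big(u(K)+1/K\big).\tag{13}$$
*In particular:*

(a) *if $\hat P(\Xi_T\le K/2)\ge1/2$, then $u(K)\le C/T$;*

(b) *if $T(u(K)+1/K)\le c$, then $\hat P(\Xi_T\le2K)\ge1/2$.*

*Proof.* Put $U_i=U_K([\bar\tau_i,\tau_{i+1}])$. Then
$$U_K([0,T])\le T\max_{\bar D}f/K+\sum_iU_i1_{\{\tau_i\le T\}},$$
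and (12) gives the upper bound.

By (4) with $\chi$ independent of time, $\hat E^z[U_i|\mathcal F_{\tau_i}]\ge cu(K)$. Since $e^{-x}\le1-x/2$ on $[0,1]$, it follows that $\hat E^z[\exp(-\sum_{i<j}U_i)]\le e^{-cju(K)}$. On $\{\tau_j\le T\}$,
$$U_K([0,T])\ge\min\Big\{1,\sum_{i<j}U_i\Big\}\ge1-\exp\Big(-\sum_{i<j}U_i\Big).$$
The exponential moment of $\tau_1$ gives $\hat P^z(\tau_j>T)\le C^je^{-cT}$. Taking for $j$ the integer part of a small multiple of $T$ proves the lower bound.

In (a), $\hat E[U_K([0,T])]\le3/4$, and the lower bound applies. In (b), the upper bound gives $\hat P(U_K([0,T])=1)\le1/2$, and $\Xi_T<2K$ off this event. ∎

**Proof of Theorem 7(i).** If $\mathcal T_\Phi(x)=\infty$ for some $x$, the ergodic theorem gives $\int f\,dm\le x$. Theorem 4 then proves the claim with $x_t\equiv0$. Assume therefore that $\mathcal T_\Phi$ is finite.

*Step 1: thresholds.* For each large integer $\ell$, choose $T_\ell\ge\mathcal T_\Phi(2^\ell)/2$ with $\hat P(\Xi_{T_\ell}\le2^\ell T_\ell)\ge1/2$, and put $K_\ell=2^{\ell+1}T_\ell$. Lemma 18(a) gives
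$$u(K_\ell)\le C_3/\mathcal T_\Phi(2^\ell),\qquad K_\ell u(K_\ell)\le C_32^\ell.\tag{14}$$
For a large constant $C_4$, let
$$\ell(t)=\lceil\log_2(C_4h(t))\rceil,\qquad\epsilon(t)=C_3/\mathcal T_\Phi(C_4h(t)).$$
The function $\epsilon$ is nonincreasing. By (2) and dominated convergence, $\sum_{j\ge0}\epsilon(j)\to0$ as $C_4\to\infty$. Fix $C_4$ so that (14) holds for $\ell\ge\ell(0)$ and $2^\theta C_2\sum_j\epsilon(j)\le1/2$.

*Step 2: the pair.* In cycle $i$, use the threshold $K=K_{\ell(\tau_i)}$. The alarm time $\vartheta_i$ is the first $t\in[\bar\tau_i,\tau_{i+1})$ with $U_K([\bar\tau_i,t])=1$, and $\vartheta_i=\infty$ if there is none. By (14), $\hat P(\vartheta_i<\infty|\mathcal F_{\tau_i})\le\epsilon(\tau_i)$.

Let $N^{(i)}$ equal $1$ until $\vartheta_i$, follow the $\Phi$-hedge until $\tau_{i+1}$, and stay constant afterwards. Set
$$N=\prod_i\frac{1+N^{(i)}}2,\qquad\tilde N\equiv1 .$$
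This is the pair (3) with $x=N^{(i)}/(1+N^{(i)})$ on $[\vartheta_i,\tau_{i+1})$ and $x=0$ elsewhere.

*Step 3: the number of alarms.* Let $n_i$ count the alarms before $\tau_i$, and put $Q_i=2^{\theta n_i}$. Then
$$Q_i\le1+2^\theta\sum_{j<i}Q_j1_{\{\vartheta_j<\infty\}}.$$
For fixed $i_0$, let $\bar Q=\sup_t\hat E\sum_{i\le i_0}Q_i1_{\{\tau_i\in[t,t+1]\}}$, which is finite. Apply (12) at time $\tau_{j+1}$, and then condition on $\mathcal F_{\tau_j}$. This gives
$$\bar Q\le C_2+2^\theta C_2\,\hat E\sum_{j\le i_0}Q_j\epsilon(\tau_j)\le C_2+2^\theta C_2\,\bar Q\sum_{j\ge0}\epsilon(j)\le C_2+\bar Q/2 .$$
Letting $i_0\to\infty$,
$$\sup_t\hat E\sum_iQ_i1_{\{\tau_i\in[t,t+1]\}}\le2C_2,\qquad\hat E[Q_\infty]\le2.\tag{15}$$

*Step 4: one cycle.* For the threshold $K_\ell$ and $t\in\mathbb R$, let
$$\varphi_\ell(t,z)=\hat E^z\big[(N_t^{(0)})^{-\theta}f(Y_t);\ \bar\tau_0\le t<\tau_1\big].$$
The integral of $f$ from $\bar\tau_0$ to $\vartheta_0\wedge\tau_1$ is at most $K_\ell U_{K_\ell}([\bar\tau_0,\tau_1])$. After an alarm, Lemma 15 and $\mathcal H\Phi+f\le0$ bound the conditional mean of $\int_{\vartheta_0}^{\tau_1}(N^{(0)})^{-\theta}f\,dt$ by $\Phi(Y_{\vartheta_0})\le K_\ell$. Hence $\int\varphi_\ell(t,y)\,dt\le2K_\ell u(K_\ell)$.

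By the strong Markov property at $\bar\tau_0$, inequality (4) applies to $\varphi_\ell$. With (14), it yields
$$\sum_{j\in\mathbb Z}\ \sup_{[j,j+1]\times B}\varphi_\ell\le C\sum_{j\in\mathbb Z}\int_{j+2}^{j+3}\varphi_\ell(t,y)\,dt\le C2^\ell.\tag{16}$$

*Step 5: conclusion.* Since $N_T^{-\theta}\le Q_\infty$, the event $\{Y_T\in D\}$ contributes at most $2\max_{\bar D}f$ to $J_T(N)$. Otherwise $T\in[\bar\tau_i,\tau_{i+1})$ for some $i$, and $N_T^{-\theta}\le2^\theta Q_i(N_T^{(i)})^{-\theta}$. By (15) and (16),
$$J_T(N)\le C+2^\theta\sum_{\ell=\ell(0)}^{\ell(T)}\hat E\sum_iQ_i\,\varphi_\ell(T-\tau_i,Y_{\tau_i})\le C2^{\ell(T)}\le Ch(T).$$
Inequality (7) completes the proof. ∎

**Proof of Theorem 7(ii).** Take $\Phi=\Phi_*$ from Lemma 17. Sufficiency is part (i). Conversely, let $h$ be attainable. By Lemma 16, some $N$ satisfies $J_T(N)\le Ch(T)$ for large $T$, and so
$$I:=\hat E\int_T^{3T}N_t^{-\theta}f(Y_t)\,dt\le CTh(3T).$$
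Let $\zeta$ be the first time that $N$ reaches $L=4/m(B)$. Since $N$ is a positive supermartingale, $\hat P(\zeta<\infty)\le m(B)/4$. Thus $\Omega_T=\{Y_T\in B,\ \zeta>T\}$ has probability at least $m(B)/2$ for large $T$.

Let $\vartheta$ be the first time from $T$ on at which $\Phi_*(Y)\ge K$. Then
$$\hat E[U_K([T,2T]);\Omega_T]\le\hat P(T<\zeta\le2T)+L^\theta I/K+\hat P(\vartheta\le2T,\ \vartheta<\zeta).$$
By (10), $\max_{t\le2T}\Phi_0(Y_t)\le e^{\beta T}$ except on an event of probability at most $Ce^{-cT}$. Integrating (11), at time $\vartheta\wedge2T$, over $\{\vartheta\le2T,\ \vartheta<\zeta,\ \Phi_0(Y_\vartheta)\le e^{\beta T}\}$ bounds the probability of this last event by $C(2+L^\theta I)/K$.

The Markov property at $T$ and (13) bound the left side of the display from below. Combining these estimates, for large $T$ and all $K>K_0$,
$$\min\{1,Tu(K)\}\le C\Big(\frac{Th(3T)}K+\hat P(T<\zeta\le2T)+e^{-cT}\Big),\tag{17}$$
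where $c$ does not depend on $h$ or $N$.

Now take $T=2^j$ and $\epsilon_j=\hat P(T<\zeta\le2T)+1/T$. The events are disjoint, so $\sum_j\epsilon_j<\infty$. With $K=Th(3T)/\epsilon_j$, inequality (17) gives $T(u(K)+1/K)\le C\epsilon_j$ for large $j$. Lemma 18(b) therefore applies at the horizon $c_1T/\epsilon_j$, for a small constant $c_1$, and yields
$$\mathcal T_{\Phi_*}\big(2h(3T)/c_1\big)\ge c_1T/\epsilon_j .$$
With $C=2/c_1$, the integral in (2) over $[3\cdot2^j,3\cdot2^{j+1}]$ is at most $3\epsilon_j/c_1$. These bounds are summable. ∎

**Proof of Corollary 8.** *Upper bounds.* Suppose that, for some Lyapunov function $\Phi$ and some $s\in(0,1)$,
$$\hat P(\Xi_T\le CT^{1/s})\ge1/2\quad\text{for all large }T.\tag{18}$$
Then $\mathcal T_\Phi(x)\ge cx^{s/(1-s)}$ for large $x$. The function
$$h_\Phi(T)=2\inf\{x\ge1:\mathcal T_\Phi(x)\ge T\log^2(T+2)\}$$
satisfies (2), does not depend on $s$, and is $O((T\log^2T)^{1/s-1})$.

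For $\Phi_0$, write $g^*=\max_{t\le T}g(Y_t)$. Then $\Xi_T\le(g^*)^\theta\big(g^*+\beta\int_0^Tg(Y_t)\,dt\big)$. By (10), (18) holds with $1/s=1+\theta$. This proves the first claim.

For general $\Phi$ and $0<s<\alpha(\Phi)$, subadditivity gives $\hat E^m[\Xi_T^s]\le CT$ for $T\ge1$. Choose a fixed time at which the law of $Y$ is within $1/8$ of $m$ in total variation. The Markov property at this time and Markov's inequality give (18). So a pair attaining $h_\Phi$ has $\limsup G_T/\log T\le(1/\alpha(\Phi)-1)/\theta$.

*Lower bound.* Suppose that $(1+T)^{1/s-1}$ is attainable, with $s\in(0,1)$. In (17), let $K$ be a large multiple of $T^{1/s}$. The right side is eventually below $1$, so $u(K)\le1/T$. That is, for $\Phi_*$,
$$u(K)=O(K^{-s}).\tag{19}$$
Let $\xi_i$ be the integral of $f(Y)$ plus the maximum of $\Phi_*(Y)$ over $[\bar\tau_i,\tau_{i+1}]$. Then $\hat P^z(\xi_0\ge2K)\le u(K)$ for $z\in B$. For $0<s_1<s$, Hölder's inequality gives $\sup_B\hat E^z[(\tau_1+2)\xi_0^{s_1}]<\infty$.

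Denote by $\Xi^{(j)}$ the analogue of $\Xi_1$ on $[j,j+1]$. Cycle $i$ meets at most $\tau_{i+1}-\tau_i+2$ such intervals. By (12), for integer $T\ge1$,
$$\hat E\sum_{j<T}(\Xi^{(j)})^{s_1}\le CT+\hat E\sum_i1_{\{\tau_i\le T\}}(\tau_{i+1}-\tau_i+2)\,\xi_i^{s_1}\le CT.$$
Convergence to $m$ and truncation give $\hat E^m[\Xi_1^{s_1}]<\infty$. Thus $\alpha(\Phi_*)\ge s$.

Together with the upper bounds, this proves that $\alpha(\Phi_*)\ge1/(1+\theta)$, that $\alpha(\Phi_*)\ge\alpha(\Phi)$ for all $\Phi$, and that the minimum equals $\kappa$. ∎

**Proof of Proposition 9.** A multiple of $f$ is a Lyapunov function, and $\hat Lv=\lambda-V+\frac12\nabla v'(A-q\Gamma)\nabla v$. Hence the drift and the volatility of $\log f(Y)$ have all moments under $\hat P^m$.

Let $f^{s}\in L^1(m)$ and $0<s_1<s<1$. By Hölder's inequality, the drift and volatility of $f^{s_1/2}(Y)$ are square integrable. Doob's inequality gives $\hat E^m[\max_{t\le1}f(Y_t)^{s_1}]<\infty$, whence $\alpha\ge s_1$.

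Conversely, by Kolmogorov's criterion the $\frac14$-Hölder seminorm $S$ of $\log f(Y)$ on $[0,1]$ has all moments. Since $f(Y_t)\ge f(Y_0)/e$ for $t\le\min\{1,S^{-4}\}$,
$$f(Y_0)\le e(1+S^4)\int_0^1f(Y_t)\,dt .$$
Hölder's inequality gives $f^s\in L^1(m)$ for all $0<s<\alpha$. ∎

## Appendix B: Proofs of Section 3

**Proof of Proposition 10.** For $p<0$, $Tl_T(\pi)=G_T(\pi,\hat\eta)-\inf_{\bar\pi}G_T(\bar\pi,\hat\eta)$. For $p>0$, $Tl_T(\hat\pi)\le\inf_\eta G_T(\hat\pi,\eta)$. Both infima lie in $[0,C]$, by (7) and Lemma 16. ∎

**Proof of Proposition 11.** For a time-homogeneous pair, $N=\mathcal E(O)$, where $O$ is a local martingale with $\langle O\rangle_T=\int_0^T\phi(Y_t)\,dt$ for a continuous $\phi\ge0$.

If $\phi\not\equiv0$, the ergodic theorem and the law of large numbers for local martingales give $\limsup T^{-1}\log N_T\le-c$ a.s. By tightness, $J_T(N)$ then grows exponentially, and Lemma 16 excludes long-run optimality. So $N\equiv1$, and $J_T(1)=O(e^{\delta T})$ for every $\delta>0$. By (7), $(\hat\pi,\hat\eta)$ is long-run optimal.

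Apply (17) with $\zeta=\infty$, $h(T)=e^{\delta T}$ and $K=e^{cT}$, where $3\delta<c$. It gives $u(K)=O(K^{-1+3\delta/c})$. The argument after (19) yields $\alpha=1$. ∎

## Appendix C: Proofs of Section 4

**Proof of Proposition 12.** The law $m$ is Gaussian with covariance $\mathbf C$, so $f^s\in L^1(m)$ if and only if $s\omega<1$. Proposition 9 gives $\kappa$, and Theorem 4 settles the case $\omega<1$. Proposition 11 settles $\omega>1$.

Let $\omega=1$, and start $Y$ at the mean of $m$. Its covariance $\mathbf C_T$ tends to $\mathbf C$ exponentially fast, so $\det(I-\mathbf C_Tv_1)=O(e^{-cT})$. Since $\xi=Y_T-y$ is symmetric,
$$J_T(1)\ge f(y)\,\hat E\big[e^{\xi'v_1\xi/2}\big].$$
The last expectation is either infinite or equal to $\det(I-\mathbf C_Tv_1)^{-1/2}$. By Lemma 16, $(\hat\pi,\hat\eta)$ is not long-run optimal, and Proposition 11 applies. ∎

**Proof of Proposition 13.** Here $v_0=0$ and $m$ is centered. After rescaling the state, $f=e^{\omega y^2}$, and the speed and scale densities are proportional to $e^{-y^2}$ and $e^{y^2}$. Since $\mathcal M(-\log(1+y^2))=V+O(1)$, identity (1) shows that $\Phi=Cf/(1+y^2)$ is a Lyapunov function for large $C$. Write $\asymp$ for equality up to constant factors.

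By the scale function, $|Y|$ reaches a large level $x$ during a cycle with probability $\asymp xe^{-x^2}$. By the formula for the Green function, the mean occupation measure of $[\bar\tau_0,\tau_1]$ is at most $Cm$. Choosing $x$ with $\Phi(x)=K$ gives, for $\Phi$,
$$u(K)\le Cxe^{-x^2}+\frac CK\int_0^xe^{(\omega-1)z^2}dz .$$
Conversely, after reaching $x$, $|Y|$ stays within $1/x$ of it for a time $c/x^2$ with probability at least $1/2$. So the integral of $f$ over $[\bar\tau_0,\tau_1]$ exceeds a large $K$ with probability at least $cK^{-1/\omega}(\log K)^{1/2-1/\omega}$. Integrating this tail bounds $u$ from below. Both for $\Phi$ and for the zero function,
$$Ku(K)\asymp\begin{cases}\sqrt{\log K},&\omega=1,\\K^{1-1/\omega}(\log K)^{1/2-1/\omega},&\omega>1.\end{cases}$$
By Lemma 18(a) and (b), both $\mathcal T_\Phi$ and $\mathcal T_0$ then satisfy
$$\log\mathcal T(x)\asymp x^2\quad(\omega=1),\qquad\mathcal T(x)\asymp\big(x(\log x)^{1-\omega/2}\big)^{1/(\omega-1)}\quad(\omega>1).$$
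Condition (2) for $\mathcal T_\Phi$ is sufficient for attainability. Condition (2) for $\mathcal T_0\ge\mathcal T_{\Phi_*}$ is necessary.

For $\omega=1$, (2) forces $\mathcal T(Ch(T))\ge T$ eventually, because the integrand is monotone. Hence $h\ge c\sqrt{\log T}$, and this bound implies (2) for large $C$.

For $\omega>1$ and $h\asymp T^{\omega-1}(\log T)^d$, the integrand is of order $T^{-1}(\log T)^{-(d+1-\omega/2)/(\omega-1)}$. It is integrable exactly when $d>\frac32\omega-2$. Proposition 10 converts gaps into losses. ∎

**Proof of Proposition 14.** The density of $m$ is proportional to $y^{d_0}e^{-d_1y}$, and $f=y^{-v_0}e^{|v_1|y}$. Theorem 4 gives the first claim. Denote the maximum in the statement by $1/\alpha_0$.

*Proof that $\alpha\ge\alpha_0$.* Let $j=1$ if $v_0>1$, and otherwise choose $j\in((v_0-d_0)^+,v_0)$. As $y\downarrow0$, $\mathcal M(j\log y)=Q(j)/y+O(1)$, where $Q$ is a convex quadratic with $Q(0)<0=Q(v_0)$. Thus $Q(j)<0$. Since $j\le1$, identity (1) provides a Lyapunov function $\Phi$ equal to $Cy^jf$ near $0$ and to $Cf$ near $\infty$.

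For $0<s<\alpha_0$, choose $e_0\in(0,d_0)$ and $e_1\in(0,d_1)$ with $e_0\ge s(v_0-j)$ and $e_1\ge s|v_1|$. Set
$$\phi=y^{-e_0}+e^{e_1y},\qquad\tilde\phi=y^{-e_0-1}+e^{e_1y}.$$
Both are $m$-integrable, and $\hat L\phi$ is bounded above. Hence $\phi^*=\max_{t\le1}\phi(Y_t)$ satisfies $\hat P^m(\phi^*>x)\le C/x$. Moreover $\Phi\le C\phi^{1/s}$ and $f\le C\phi^{1/s-1}\tilde\phi$, so that
$$\Xi_1\le C\Big(\phi^*+\int_0^1\tilde\phi(Y_t)\,dt\Big)^{1/s}.$$
It follows that $\alpha(\Phi)\ge s$.

*Proof that $\alpha\le\alpha_0$.* For $0<s<\alpha$, Corollary 8 makes $(1+T)^{1/s-1}$ attainable, so (19) holds. The scale density is $y^{-1-d_0}e^{d_1y}$.

A cycle reaches a small level $x$ with probability at least $cx^{d_0}$. It then stays in $[x/2,2x]$ for a time $cx$ with probability at least $1/2$. If $v_0>1$, this gives $u(cx^{1-v_0})\ge cx^{d_0}$, and (19) forces $s(v_0-1)\le d_0$.

A cycle reaches a large level $x$ with probability at least $ce^{-d_1x}$. It then stays in $[x-1,x+1]$ for a time $c/x$ with probability at least $1/2$. This gives $u(cx^{-1-v_0}e^{|v_1|x})\ge ce^{-d_1x}$, and (19) forces $s|v_1|\le d_1$. ∎
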